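\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\res}{res}

\begin{document}
\title{Riemann type minimal surfaces beyond triangular numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guided by the Toda lattice, Gui, Liu, Wang and Yang found singly periodic
minimal surfaces with one planar end in the quotient and genus $j(j+1)/2-1$.
We construct embedded surfaces of this kind for every genus at least two. The
new examples use catenoids of two sizes, grouped at an intermediate scale. We
also prove their conjecture that $n$ equal catenoids can be balanced exactly
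when $n$ is a triangular number, determine all the balanced configurations,
and show that the symmetric ones are nondegenerate.
\end{abstract}

\maketitle

\section{Introduction}

The Toda lattice
\[
\Delta u_j=e^{u_{j-1}-u_j}-e^{u_j-u_{j+1}},\qquad j\in\Z,
\]
models a stack of almost parallel sheets, each interacting with its two
neighbours. Systems of this form govern the interfaces of solutions to the
Allen--Cahn equation \cite{DKPW}. Gui, Liu, Wang and Yang \cite{GLWY} used
this link to pass from lump solutions of the lattice to minimal surfaces in
$\R^3$ made of infinitely many parallel planes.

\medskip

The model for such surfaces is Riemann's example, in which consecutive planes
are joined by a single neck. Riemann's examples are the only properly embedded
minimal surfaces of genus zero with infinitely many ends \cite{MPR}. Periodic
examples with handles were found by Callahan, Hoffman and Meeks \cite{CHM} and
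by Traizet \cite{T2}. Hauswirth and Pacard \cite{HP} inserted one
Costa--Hoffman--Meeks surface between two halves of Riemann's example. Morabito
and Traizet \cite{MT} realized every bounded sequence of neck numbers in which
one of any two consecutive terms equals $1$. As observed in \cite{GLWY}, the
periodic examples with handles in these works have at least two ends in the
quotient by a translation, whereas Riemann's example has only one.

\medskip

We call $M$ a \emph{Riemann type surface with $n$ necks and period}
$T=(R,0,1)$ if:
\begin{itemize}
\item $M$ is a connected, properly embedded minimal surface in $\R^3$, and the
group of translations preserving it is $\Z T$;
\item $M/\Z T$ is a connected sum of $n$ Klein bottles with one puncture, and
the puncture is a horizontal planar end.
\end{itemize}
This is the topology of a stack of planes in which consecutive planes are
joined by $n$ necks. Following \cite{GLWY}, we call $n-1$ the genus. The main
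theorem of \cite{GLWY} gives such surfaces for large $R$ when $n=j(j+1)/2$. Its
proof relies on a nondegeneracy property that is checked numerically for small
$j$, and the gluing step is omitted. Our main result removes the restriction
to triangular numbers.

\begin{theorem}\label{main}
For every $n\ge3$ and every sufficiently large $R$ there is a Riemann type
surface with $n$ necks and period $(R,0,1)$.

For $n\ge4$ there are at least two noncongruent ones, of the following shape
as $R\to\infty$. Consecutive planes are joined by $n-1$ small catenoids of
waist radius
\[
\frac{2n-3+o(1)}{2(n^2-3n+3)\log R}
\]
and by one catenoid that is $n-2+o(1)$ times as wide. The small catenoids of
the layer below surround the axis of the large one. They form,
asymptotically, a regular polygon of radius $R^{3/(2n-3)+o(1)}$.
\end{theorem}

In \cite{GLWY} the necks have equal sizes and lie near points $R(p_i+k)$,
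$k\in\Z$, where $p_1,\dots,p_n\in\C$ satisfy
\begin{equation}\label{ba}
\sum_{k\ne i}\frac{2}{p_i-p_k}
=\sum_{k=1}^n\Big(\frac1{p_i-p_k-1}+\frac1{p_i-p_k+1}\Big),
\qquad i=1,\dots,n.
\end{equation}
Call $p$ \emph{admissible} if $p_i-p_k\notin\{0,1,-1\}$ for $i\ne k$, and
\emph{balanced} if it is admissible and solves \eqref{ba}. It is conjectured in
\cite{GLWY} that balanced configurations exist exactly for triangular $n$. We
prove this, and we identify the Wronskian form of the solutions that is
anticipated there. Put
\[
(Nq)(z)=q(z)-q(z+1)+q'(z+1).
\]

\begin{theorem}\label{class}
A balanced configuration of $n$ points exists if and only if $n=j(j+1)/2$ for
some $j\geq1$. For such $n$, an admissible $p$ is balanced if and only if
$\prod_i(z-p_i)$ is a constant multiple of the Wronskian
\[
W(q,Nq,\dots,N^{j-1}q)
\]
for some polynomial $q$ of degree $2j-1$. For generic $q$, the roots of this
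Wronskian are admissible.
\end{theorem}

Call $p$ \emph{symmetric} if $p_{\sigma(i)}=-p_i$ for an involution $\sigma$
of the indices. The next result replaces the numerical check in \cite{GLWY} by
a proof valid in every degree.

\begin{theorem}\label{sym}
Let $p$ be balanced and symmetric. Then the linearization of \eqref{ba} at $p$
has no nonzero solution with $\dot p_{\sigma(i)}=-\dot p_i$. For every large
$R$ there is a Riemann type surface with $n$ necks and period $(R,0,1)$ whose
necks have waist radius $(1+o(1))/(2\log R)$ and lie at $R(p_i+k+o(1))$.
\end{theorem}

Theorem \ref{class} shows that the configurations of \cite{GLWY} cannot give
Theorem \ref{main}. When all distances between necks are comparable to $R$, the
necks of one layer span the same height only if they have asymptotically equal
sizes. We instead place necks of adjacent layers at distance about $R^\theta$,
with $0<\theta<1$. Their interaction then changes the heights at leading
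order, and a suitable $\theta$ lets necks of different sizes span the same
height. The cluster we use is Traizet's configuration for the three-ended
Costa--Hoffman--Meeks family \cite{T1}. The new step is to stack translates of
it at this intermediate scale.

\medskip

Our gluing is a version of Traizet's opening of nodes \cite{T1,T2,T3}. As in
\cite{CT}, conformality is imposed through the periods of a quadratic
differential. We give the whole argument, because we need estimates that remain
uniform when some necks move infinitely far apart. On the algebraic side,
\eqref{ba} describes travelling waves of the discrete Calogero--Moser system of
\cite{NP}. Theorem \ref{class} is a differential-difference analogue of
results on rational KdV potentials \cite{AMM,AM}, and its proof adapts the
terminating wave function expansion used in that theory \cite{DG}. Wronskian
identities are applied to similar equations in \cite{MV}. The nondegeneracy of
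vortex configurations given by Adler--Moser polynomials is studied in
\cite{LW}.

Two questions are left open. We do not know whether a surface with $n=2$
exists. We also do not prove that a symmetric balanced configuration exists
for every $j$. Theorem \ref{main} needs one only for $j=2$, where it is
explicit.

\medskip

Section 2 reduces the construction to a finite system for forces and heights.
Section 3 studies this system, first for equal necks and then for necks of two
sizes.

\section{Preliminaries}

Identify $\R^3$ with $\C\times\R$. Our \emph{data} are a small scale $t>0$, a
horizontal period $\Lambda>0$, positions $p_1,\dots,p_n\in\C$ and sizes
$c_1,\dots,c_n$. We fix $K\ge1$ and assume
\begin{equation}\label{data}
\begin{gathered}
K^{-1}\le c_i\le K,\qquad \Lambda+|p_i|\le t^{-K},\\
|p_i-p_k\pm\Lambda|\ge K^{-1}\ \text{ for all }i,k,\qquad
|p_i-p_k|\ge K^{-1}\ \text{ for }i\ne k.
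\end{gathered}
\end{equation}
Put $\delta=1/(4K)$ and $L=\log(1/t)$. Constants in this section depend only
on $n$ and $K$. Define the \emph{forces} and \emph{heights} by
\begin{align}
F_i&=c_i\sum_{k\ne i}c_k\Big(\frac2{p_i-p_k}-\frac1{p_i-p_k-\Lambda}
-\frac1{p_i-p_k+\Lambda}\Big),\label{force}\\
\cH_i&=c_i\log\frac{\Lambda}{tc_i}
+\frac12\sum_{k\ne i}c_k\log\frac{|(p_i-p_k)^2-\Lambda^2|}{|p_i-p_k|^2}.
\label{height}
\end{align}
Note that $\sum_iF_i=0$. When $\Lambda=1$ and all $c_i=1$, the system $F=0$
is \eqref{ba}.

\subsection{A harmonic model}
Each plane has $2n$ holes, indexed by $\alpha\in\{\pm1,\dots,\pm n\}$. The hole
$i>0$ leads to the plane above, and the hole $-i$ to the plane below. We
introduce auxiliary parameters $y=(\eta_i,\varrho_i,\chi_i)_{i}\in\C^{3n}$ with
$|y|\le1$, and set
\begin{gather*}
z_{\pm i}=p_i\pm\tfrac12(\Lambda+t\eta_i),\qquad c_{-i}=-c_i,\qquad
\rho_i=\overline{\rho_{-i}}=c_i^2+t\varrho_i,\\
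\varphi_\alpha=\sum_{\beta\ne\alpha}\frac{c_\alpha c_\beta}{z_\alpha-z_\beta},
\qquad \kappa_i=-\kappa_{-i}=\varphi_{-i}-\varphi_i+t\chi_i .
\end{gather*}
For small $t$ the points $z_\alpha$ are at least $3\delta$ apart. Write
$w_\alpha=z-z_\alpha$, $d(z)=\min_\alpha|w_\alpha|$, and
\[
D_\alpha=\{|w_\alpha|<\delta\},\qquad
\Omega=\{|w_\alpha|>t^2|\rho_\alpha|/\delta\text{ for all }\alpha\},\qquad
\Omega_\alpha=\Omega\cap D_\alpha .
\]
The antiholomorphic map
\[
\gamma_\alpha(z)=z_{-\alpha}+t^2\rho_\alpha/\overline{w_\alpha}
\]
takes the annulus $\Omega_\alpha$ onto $\Omega_{-\alpha}$, with inverse
$\gamma_{-\alpha}$. It matches the two \emph{waist circles}
$|w_{\pm\alpha}|=t|\rho_\alpha|^{1/2}$.

\begin{lemma}\label{harm}
For small $t$ there is a harmonic map $X=(Z,H):\Omega\to\C\times\R$, depending
continuously on all parameters, such that $X-X\circ\gamma_i$ is a constant
$(\Lambda_i,\tau_i)$ on each $\Omega_i$, and
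\begin{equation}\label{X}
\begin{aligned}
Z&=z+\sum_\alpha\Big(\frac{t^2\rho_\alpha}{\overline{w_\alpha}}
+2t^2\bar\kappa_\alpha\log|w_\alpha|\Big)+O(t^4/d),\\
H&=-2t\sum_\alpha c_\alpha\log|w_\alpha|+O(t^3/d).
\end{aligned}
\end{equation}
The functions $f=\partial_zZ$, $g=\partial_z\bar Z$ and $h=\partial_zH$
satisfy
\begin{equation}\label{fgh}
\begin{gathered}
f=1+\sum_\alpha\frac{t^2\bar\kappa_\alpha}{w_\alpha}+O(t^4/d^2),\qquad
h=-\sum_\alpha\frac{tc_\alpha}{w_\alpha}+O(t^3/d^2),\\
g=\sum_\alpha\Big(\frac{t^2\kappa_\alpha}{w_\alpha}
-\frac{t^2\bar\rho_\alpha}{w_\alpha^2}\Big)+O(t^4/d^2).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Write $\Phi=(f,g,h)$ and $\Phi^*=(\bar g,\bar f,\bar h)$. The map
$X-X\circ\gamma_\alpha$ is constant exactly when
\begin{equation}\label{match}
\Phi=-\frac{t^2\bar\rho_\alpha}{w_\alpha^2}\,(\Phi\circ\gamma_\alpha)^*
\quad\text{on }\Omega_\alpha .
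\end{equation}
Let $\nu_\alpha=(t^2\bar\kappa_\alpha,t^2\kappa_\alpha,-tc_\alpha)$, so that
$\nu_\alpha^*=\nu_\alpha=-\nu_{-\alpha}$. Given bounded holomorphic maps
$\Phi_\alpha:D_\alpha\to\C^3$, put
\[
\Psi_\alpha=-\frac{t^2\bar\rho_\alpha}{w_\alpha^2}
(\Phi_{-\alpha}\circ\gamma_\alpha)^*,\qquad
\Phi=(1,0,0)+\sum_\alpha\Big(\frac{\nu_\alpha}{w_\alpha}+\Psi_\alpha\Big).
\]
Each $\Psi_\alpha$ is holomorphic for $|w_\alpha|>t^2|\rho_\alpha|/\delta$. We
require
\[
\Phi_\alpha=(1,0,0)+\sum_{\beta\ne\alpha}
\Big(\frac{\nu_\beta}{w_\beta}+\Psi_\beta\Big)\quad\text{on }D_\alpha .
\]
The right side is a contraction in the supremum norm, with constant $O(t^2)$.
So there is a unique solution, continuous in the parameters, and
$\Phi_\alpha=(1+O(t^2),O(t^2),O(t))$. This gives \eqref{fgh}.

On $\Omega_\alpha$ we have $\Phi=\Phi_\alpha+\nu_\alpha/w_\alpha+\Psi_\alpha$.
The right side of \eqref{match} turns $\Phi_{-\alpha}$,
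$\nu_{-\alpha}/w_{-\alpha}$ and $\Psi_{-\alpha}$ into $\Psi_\alpha$,
$\nu_\alpha/w_\alpha$ and $\Phi_\alpha$, respectively. Hence \eqref{match}
holds. Since $\nu_\alpha^*=\nu_\alpha$, the forms $f\,dz+\bar g\,d\bar z$ and
$2\operatorname{Re}(h\,dz)$ are exact. Integrating term by term, with the
primitive of each $\Psi_\alpha$ chosen to vanish at infinity, gives \eqref{X}.
\end{proof}

The map $X$ is conformal exactly when $Q=fg+h^2$ vanishes. Let $Q_{\alpha,k}$
be the coefficient of $w_\alpha^k$ in the Laurent series of $Q$ on
$\Omega_\alpha$, and define
\[
\widetilde y_i=\Big(\frac{\Lambda_i-\Lambda}{t},\
-\frac{\overline{Q_{i,-2}}}{t^3},\ \frac{Q_{i,-1}-Q_{-i,-1}}{2t^3}\Big),
\qquad
\widetilde F_i=\frac{Q_{i,-1}+Q_{-i,-1}}{2t^2}.
\]

\begin{lemma}\label{red}
We have $\sum_i\widetilde F_i=0$ and
\begin{equation}\label{exp}
\widetilde y=y+O(tL),\qquad \widetilde F_i=F_i+O(t),\qquad
\tau_i=4t\,(\cH_i+O(t)).
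\end{equation}
If $\widetilde y=0$ and $\widetilde F=0$, then $Q\equiv0$.
\end{lemma}

\begin{proof}
Since $\sum\nu_\alpha=0$, we have $Q=O(z^{-2})$ at infinity. Therefore
$\sum_\alpha Q_{\alpha,-1}=0$. On the circle $|w_\alpha|=\delta/2$, \eqref{fgh}
gives
\[
t^{-2}Q=\sum_\beta\Big(\frac{\kappa_\beta}{w_\beta}
-\frac{\bar\rho_\beta}{w_\beta^2}\Big)
+\Big(\sum_\beta\frac{c_\beta}{w_\beta}\Big)^2+O(t^2).
\]
It follows that
\[
t^{-2}Q_{\alpha,-2}=c_\alpha^2-\bar\rho_\alpha+O(t^2),\qquad
t^{-2}Q_{\alpha,-1}=\kappa_\alpha+2\varphi_\alpha+O(t^2).
\]
Also $\varphi_i+\varphi_{-i}=F_i+O(t)$.

Next evaluate \eqref{X} at a point $z$ of the $i$-th waist circle and at
$\gamma_i(z)$. The expression $w_\alpha+t^2\rho_\alpha/\overline{w_\alpha}$ has
the same value for $\alpha=i$ at $z$ as for $\alpha=-i$ at $\gamma_i(z)$. By
\eqref{data} the logarithms are $O(L)$. Hence $\Lambda_i=z_i-z_{-i}+O(t^2L)$,
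and
\[
\tau_i=-2t\Big(2c_i\log(tc_i)+\sum_{\beta\ne i}c_\beta\log|z_i-z_\beta|
-\sum_{\beta\ne-i}c_\beta\log|z_{-i}-z_\beta|\Big)+O(t^2).
\]
These formulas prove \eqref{exp}.

By \eqref{match},
$Q=t^4\bar\rho_\alpha^2w_\alpha^{-4}\,\overline{Q\circ\gamma_\alpha}$ on
$\Omega_\alpha$. In terms of coefficients,
\begin{equation}\label{laurent}
Q_{\alpha,-k-4}=(t^2\bar\rho_\alpha)^{k+2}\,\overline{Q_{-\alpha,k}}.
\end{equation}
If $\widetilde y$ and $\widetilde F$ vanish, this shows that $Q_{\alpha,k}=0$
for all $\alpha$ and $k=-1,-2,-3$. Let $Q_\alpha^-$ and $Q_\alpha^+$ be the
principal and regular parts of $Q$ on $\Omega_\alpha$. Then
\[
Q_\alpha^-=t^4\bar\rho_\alpha^2w_\alpha^{-4}\,
\overline{Q_{-\alpha}^+\circ\gamma_\alpha},\qquad
Q_\alpha^+=\sum_{\beta\ne\alpha}Q_\beta^-,
\]
where the second identity holds because $Q$ vanishes at infinity. Thus
$\max_\alpha\sup_{D_\alpha}|Q_\alpha^+|$ is at most $Ct^4$ times itself, and
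$Q=0$.
\end{proof}

\subsection{Embeddedness}
Let $\Sigma$ be the closed region outside the waist circles. Form a surface
$\widehat\Sigma$ from $\Sigma\times\Z$ by identifying $(z,k)$ with
$(\gamma_i(z),k+1)$ for $z$ on the $i$-th waist circle, $i>0$. The annuli
$\Omega_i$ serve as conformal charts across these circles.

\begin{lemma}\label{emb}
Let $t$ be small. Suppose that $\widetilde y=0$, $\widetilde F=0$, and
$\tau_1=\dots=\tau_n=\tau>0$. Put $T=(\Lambda,\tau)$. Then
$\widehat X(z,k)=X(z)+kT$ is a proper minimal embedding of $\widehat\Sigma$.
After scaling by $1/\tau$, its image is a Riemann type surface with $n$ necks
and period $(\Lambda/\tau,0,1)$.
\end{lemma}

\begin{proof}
The map $\widehat X$ is well defined, harmonic and conformal. It is an
immersion because $f=1+O(t)$ on $\Sigma$. On $\Sigma$ we have $Z=z+O(t)$, and
$H$ is bounded, so $\widehat X$ is proper. At infinity $Z-z$ and $H$ are
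$O(1/|z|)$, so each sheet has a horizontal planar end.

Put $w_\alpha=t\zeta$. Up to a translation, $t^{-1}X$ differs by $o(1)$, in
$C^1$ on compact subsets of $\C\setminus\{0\}$, from the embedded catenoid
\begin{equation}\label{cat}
\zeta\mapsto\big(\zeta+c_\alpha^2/\bar\zeta,\,-2c_\alpha\log|\zeta|\big).
\end{equation}
Thus $X$ is injective on $\{t/C\le|w_\alpha|\le Ct\}$ for any fixed $C$, once
$t$ is small.

The sheets need not be separated by horizontal planes, so we estimate the gap
between them. Put $a_i=p_i+\Lambda/2$, $\ell(w)=\log\max(|w|,t)$, and
\[
U(z)=2\sum_{i=1}^nc_i\big(\ell(z-a_i+\Lambda)-\ell(z-a_i)\big).
\]
Then $H=tU+O(t)$ on $\Sigma$, and $U$ has Lipschitz constant $O(1/t)$. The
normalized gap is
\begin{align*}
G(z)&:=U(z-\Lambda)+\tau/t-U(z)\\
&=\tau/t+2\sum_{i=1}^nc_i\big(2\ell(z-a_i)-\ell(z-a_i+\Lambda)
-\ell(z-a_i-\Lambda)\big).
\end{align*}
Since $\tau/t=4\cH_i+O(t)$ for each $i$, formula \eqref{height} gives
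\begin{equation}\label{gap}
G(z)=4c_i\big(\ell(z-a_i)-\log t\big)+O(1)\qquad\text{for }|z-a_i|\le\delta.
\end{equation}
Outside these $n$ discs $G$ is superharmonic, and it extends harmonically to
infinity. By the minimum principle, $G\ge L/C$ there. In particular $G\ge-C$
everywhere.

Now suppose that $X(z)=X(z')+kT$ with $z,z'\in\Sigma$ and $k\ge0$. Then
$z'=z-k\Lambda+O(t)$, and comparing heights gives
\[
\sum_{l=0}^{k-1}G(z-l\Lambda)=O(1),
\]
with constants independent of $k$. By \eqref{data}, at most one of two
consecutive points $z-l\Lambda$ lies in the discs of \eqref{gap}. This
excludes $k\ge2$.

If $k=1$, then $|z-z_i|+|z'-z_{-i}|\le Ct$ for some $i>0$. Since
$X(z)=X(\gamma_{-i}(z'))$, injectivity on the neck gives $z=\gamma_{-i}(z')$.
So $(z,0)$ and $(z',1)$ are the same point of $\widehat\Sigma$.

If $k=0$, then $|z-z'|\le Ct$. Fix a large constant $C'$. When $d(z)\ge C't$,
we have $|f-1|+|g|\le1/2$ on the segment $[z,z']$, so $z=z'$. When
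$d(z)<C't$, injectivity on the neck gives the same conclusion. Hence
$\widehat X$ is an embedding.

The quotient by $T$ is a plane with $2n$ holes, glued in pairs by orientation
reversing transition maps. This is a once punctured connected sum of $n$ Klein
bottles. Finally, a translation preserving the surface permutes the ends, so
it is horizontal modulo $\Z T$. The points of the slab $|x_3|\le\tau$ with
vertical tangent plane form a nonempty bounded set. Therefore this horizontal
translation is zero.
\end{proof}

\subsection{The finite dimensional problem}
Fix an involution $\sigma$ of $\{1,\dots,n\}$. We consider data with
$c_{\sigma(i)}=c_i$ and one of the symmetries
\[
\text{(a)}\quad p_{\sigma(i)}=\bar p_i,\qquad\qquad
\text{(b)}\quad p_{\sigma(i)}=-p_i .
\]
Let $\mathcal F$ be the real space of vectors in $\C^n$ with sum zero and the
same symmetry as $p$. Let $\mathcal D$ be the space of $\sigma$-invariant
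vectors in $\R^n$, modulo constants.

\begin{proposition}\label{glue}
For large $R$, consider symmetric data that depend continuously on a point $x$
near $x_0$ in a Euclidean space and satisfy \eqref{data} with a fixed $K$.
Assume that $t=R^{-\theta}$ and $\Lambda=R^\mu$, where $\theta>0$ and
$\mu\ge0$ are smooth functions of $x$. Assume also that, uniformly in $x$,
\[
F\to F^0(x),\qquad \cH_i/\log R\to\cH^0_i(x)>0\qquad(R\to\infty),
\]
with smooth limits. Suppose that
\[
\mathcal E(x)=\big(F^0,\ [\cH^0],\ \theta+\mu-1\big)
\in\mathcal F\times\mathcal D\times\R
\]
vanishes at $x_0$ and has invertible differential there.

Then for every large $R$ there is a Riemann type surface with $n$ necks and
period $(R,0,1)$, built from the data at a point $x_R$, and $x_R\to x_0$. Up to
a translation, its necks lie at $R^{1-\mu}(p_i+k\Lambda+o(1))$, $k\in\Z$. They
have waist radii $(c_i+o(1))/(2\cH^0_n(x_0)\log R)$.
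\end{proposition}

\begin{proof}
Restrict $y$ to the real subspace $Y$ given by $y_{\sigma(i)}=\bar y_i$ in case
(a), and by
$(\eta,\varrho,\chi)_{\sigma(i)}=(\eta_i,\bar\varrho_i,\chi_i)$ in case (b).
The maps $\gamma_\alpha$ and residues $\nu_\alpha$ are then equivariant under
$z\mapsto\bar z$, respectively $z\mapsto-z$. Uniqueness in the contraction of
Lemma \ref{harm} gives $\Phi(\bar z)=\overline{\Phi(z)}$, respectively
$\Phi(-z)=\Phi(z)$. Together with \eqref{laurent} for $k=-2$, this shows that
$\widetilde y\in Y$, $\widetilde F\in\mathcal F$ and $\tau_{\sigma(i)}=\tau_i$.

By \eqref{exp}, the continuous map
\[
(x,y)\mapsto\Big(\widetilde F,\ \Big[\frac{(\tau_i)_i}{4t\log R}\Big],\
\frac{\log(\Lambda/\tau_n)}{\log R}-1,\ \widetilde y\Big)
\]
converges uniformly to $(\mathcal E(x),y)$. Take the product of any
sufficiently small ball about $x_0$ with the unit ball of $Y$. On this set the
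limit has Brouwer degree $\pm1$, so the map has a zero for every large $R$. At
a zero, Lemma \ref{emb} applies with $\Lambda/\tau=R$. By \eqref{cat}, the
waist radii after scaling are $(2c_i+o(1))t/\tau$.
\end{proof}

\section{Balanced configurations and existence of minimal surfaces}

\subsection{Equal necks: classification}
Let $\Lambda=1$ and all $c_i=1$, and let $p$ be admissible. Write
$P=\prod_i(z-p_i)$, $\cP=P^{-1}\C[z]$ and $(S\phi)(z)=\phi(z+1)$. Define
\[
v(z)=\frac{P'(z-1)}{P(z-1)}-\frac{P'(z)}{P(z)},\qquad
\cL=S(1-\partial+v),\qquad \cL_0=S(1-\partial)=1-N .
\]
The \emph{degree} of a rational function is its order of growth at infinity.
Nonzero elements of $\cP$ have degree at least $-n$. Since
$v=nz^{-2}+O(z^{-3})$, for every integer $d$ we have
\begin{equation}\label{lead}
\begin{gathered}
Nz^d=\tfrac12d(d-1)z^{d-2}+O(z^{d-3}),\\
(\cL-1)z^d=e(d)z^{d-2}+O(z^{d-3}),\qquad e(d):=n-\tfrac12d(d-1).
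\end{gathered}
\end{equation}

Let $v_i$ and $v_i^+$ be the constant terms in the Laurent series of $v$ at
$p_i$ and $p_i+1$. The residues there are $-1$ and $1$, and $v_i^+-v_i=F_i$.
For a function $\phi=r/(z-p_i)+\phi_0+O(z-p_i)$, put
\[
\lambda_i(\phi)=(1+v_i)r-\phi_0 .
\]
Let $\phi\in\cP$, and expand $(1-\partial+v)\phi$ at $p_i$ and at $p_i+1$. We
find that $\cL\phi$ has at most simple poles, located at the points $p_i-1$ and
$p_i$. Its constant term at $p_i$ is $(1+v_i^+)\phi(p_i+1)$, and
\begin{equation}\label{local}
\res_{p_i-1}\cL\phi=\lambda_i(\phi),\qquad
\res_{p_i}\cL\phi=\phi(p_i+1),\qquad
\lambda_i(\cL\phi)=-F_i\,\phi(p_i+1).
\end{equation}
Define elements of $\cP$ by
\[
\xi_0=1,\qquad \xi_{k+1}=\sum_{i=1}^n\frac{\lambda_i(\xi_k)}{z-p_i}.
\]
In particular $\xi_1=-P'/P$.

\begin{lemma}\label{rec}
If $p$ is balanced, then
\begin{equation}\label{recur}
(S-1)\xi_{k+1}=(\cL-1)\xi_k\qquad\text{for all }k\ge0 .
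\end{equation}
Along a curve $p+\epsilon\dot p$ on which $F=O(\epsilon^2)$, this identity
holds up to $O(\epsilon^2)$.
\end{lemma}

\begin{proof}
Let $E_k=(\cL-1)\xi_k-(S-1)\xi_{k+1}$, and set $E_{-1}=\xi_{-1}=0$. By
\eqref{local} the poles at $p_i-1$ cancel. So $E_k$ belongs to $\cP$ and
vanishes at infinity, and it is determined by its residues. We compute
\begin{align*}
\res_{p_i}E_k&=\xi_k(p_i+1)-\lambda_i(\xi_{k-1})+\lambda_i(\xi_k),\\
\lambda_i(E_{k-1})&=-F_i\,\xi_{k-1}(p_i+1)-\lambda_i(\xi_{k-1})
+\xi_k(p_i+1)+\lambda_i(\xi_k).
\end{align*}
Thus $\res_{p_i}E_k=\lambda_i(E_{k-1})+F_i\,\xi_{k-1}(p_i+1)$. Both assertions
follow by induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Step 1: $n$ is triangular.} Let $p$ be balanced. On functions of
negative degree, $S-1$ lowers the degree by exactly one. By \eqref{lead} and
\eqref{recur}, if $\xi_k$ has degree $d$ and $e(d)\ne0$, then $\xi_{k+1}$ has
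degree $d-1$. Degrees in $\cP$ are bounded below, so $e(-j)=0$ for some
$j\ge1$. This says that $n=j(j+1)/2$, and then
\[
e(d)=-\tfrac12(d+j)(d-j-1).
\]
Moreover, $\xi_k$ has degree $-k$ for $k\le j$. If $\xi_{j+1}$ were nonzero,
its degree would be less than $-j$, and the degrees would decrease forever.
Hence $\xi_k=0$ for $k>j$.

\smallskip

\emph{Step 2: $P$ is a Wronskian.} Put
\[
A=\sum_{k=0}^j\xi_k\partial^{j-k},\qquad \Xi=\sum_{k=0}^j\xi_ks^{-k}.
\]
The recursion \eqref{recur} reads $(\cL-sS)\Xi=(1-s)\Xi$. Since
$e^{-sz}\cL e^{sz}=e^s(\cL-sS)$, we obtain
\[
\cL Ae^{sz}=(1-s)e^sAe^{sz}=A\cL_0e^{sz}.
\]
Differentiating in $s$ at $0$ shows that $\cL A=A\cL_0$ on $\C[z]$.

Thus $A\C[z]$ is an $\cL$-invariant subspace of $\cP$. Suppose one of its
elements has degree $d\le j-1$. Repeated application of $\cL-1$ lowers this
degree by exactly two until it reaches $-j$. It must reach $-j$, because
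degrees are bounded below. So $d$ is one of the $j$ numbers
$-j,-j+2,\dots,j-2$.

Now $A$ lowers degrees by at least $j$. It therefore maps the $2j$-dimensional
space of polynomials of degree at most $2j-1$ into a space of dimension at most
$j$. As $A$ has order $j$, its whole solution space $V$ consists of such
polynomials. The space $V$ is $N$-invariant, and it contains no nonzero
constant because $A1=\xi_j\ne0$. By \eqref{lead} it contains no polynomial of
even degree. Hence the degrees in $V$ are $1,3,\dots,2j-1$, and $V$ has a basis
$q,Nq,\dots,N^{j-1}q$ with $\deg q=2j-1$. By Abel's formula, its Wronskian $W$
satisfies $W'/W=-\xi_1=P'/P$.

\smallskip

\emph{Step 3: the converse.} Let $\deg q=2j-1$, and let $V$ be the span of
$q,Nq,\dots,N^{j-1}q$. Its Wronskian $P=W(V)$ has degree $j(j+1)/2$. Since
$N^jq=0$, we have $\cL_0V=V$, that is, $(1-\partial)V=S^{-1}V$. Up to nonzero
constant factors, it follows that
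\begin{align*}
W(V,e^z)&=e^zW\big((1-\partial)V\big)=e^zP(z-1),\\
W(V,e^z,ze^z)&=e^{2z}W\big((1-\partial)^2V\big)=e^{2z}P(z-2).
\end{align*}
Jacobi's identity for Wronskians gives
\[
\Big(\frac{W(V,ze^z)}{W(V,e^z)}\Big)'=\frac{W(V)\,W(V,e^z,ze^z)}{W(V,e^z)^2}.
\]
Therefore $P(z+1)P(z-1)/P(z)^2$ has a rational primitive, and all its residues
vanish. If the roots $p$ of $P$ are admissible, the residue at $p_i$ equals
\[
-F_i\,\frac{P(p_i+1)P(p_i-1)}{P'(p_i)^2}.
\]
So $p$ is balanced.

\smallskip

\emph{Step 4: admissible roots occur.} Let $\hat q(x)$ be the coefficient of
$s^{2j-1}$ in $\exp(xs-\frac43s^3)$. The Wronskian
$\Theta=W(\hat q,\hat q'',\dots,\hat q^{(2j-2)})$ is a nonzero multiple of the
Yablonskii--Vorob'ev polynomial of degree $j(j+1)/2$ \cite{KO}. That polynomial
has only simple roots \cite{FOU}.

Take $q(z)=\hat q(\epsilon z)$. In the variable $x=\epsilon z$, the operator
$2\epsilon^{-2}N$ tends to $\partial_x^2$ on polynomials of bounded degree.
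Hence $P$ is a constant multiple of $\Theta_\epsilon(\epsilon z)$, where
$\Theta_\epsilon\to\Theta$. For small $\epsilon$ the roots of $P$ are simple
and more than $1$ apart, so they are admissible. Admissibility is a Zariski
open condition on $q$, and therefore holds generically.
\end{proof}

\subsection{Equal necks: nondegeneracy}

\begin{proposition}\label{kernel}
Let $p$ be balanced, with $n=j(j+1)/2$, and let $\dot p\ne0$ solve the
linearization of \eqref{ba}. Let $l\ge1$ be the least integer such that
$\sum_ip_i^{l-1}\dot p_i\ne0$. Then $l\in\{1,3,\dots,2j-1\}$.
\end{proposition}

\begin{proof}
The integer $l$ exists because the $p_i$ are distinct. Let a dot denote the
derivative along $p+\epsilon\dot p$ at $\epsilon=0$. Then
$\dot v=bz^{-l-2}+O(z^{-l-3})$, where
$b=l(l+1)\sum_ip_i^{l-1}\dot p_i\ne0$. Lemma \ref{rec} gives
\[
(S-1)\dot\xi_{k+1}=(\cL-1)\dot\xi_k+S(\dot v\xi_k),\qquad \dot\xi_0=0 .
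\]
Each $\dot\xi_k$ vanishes at infinity, so by induction
$\dot\xi_k=O(z^{-k-l})$. For $k>j$ the last term of the recursion is zero.
Since $P^2\dot\xi_k$ is a polynomial, the descent argument of Step 1 shows that
$\dot\xi_k=0$ for $k>j$. The computation of Step 2 now shows that
$\dot A=\sum_{k=1}^j\dot\xi_k\partial^{j-k}$ satisfies
\begin{equation}\label{inter}
(\cL-1)\dot A+S\dot vA=-\dot AN\qquad\text{on }\C[z].
\end{equation}

Write
\[
Az^d=I(d)z^{d-j}+O(z^{d-j-1}),\qquad
\dot Az^d=J(d)z^{d-j-l}+O(z^{d-j-l-1}).
\]
Here $I$ is a monic polynomial of degree $j$. It vanishes at
$1,3,\dots,2j-1$, since these are the degrees in $V$. The polynomial $J$ has
degree at most $j-1$. Apply \eqref{inter} to $z^d$ and compare the coefficients
of $z^{d-j-l-2}$. This gives
\[
2bI(d)=(d-l)(d-l-2j-1)J(d)-d(d-1)J(d-2),\qquad d\ge0 .
\]
Suppose $l\notin\{1,3,\dots,2j-1\}$. Substituting $d=1,3,\dots,2j-1$ in turn,
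we find that $J$ vanishes at these $j$ points. Then $J=0$ and $bI=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
If $\dot p_{\sigma(i)}=-\dot p_i$, then $\sum_ip_i^{l-1}\dot p_i=0$ for every
odd $l$. The first assertion follows from Proposition \ref{kernel}.

For the second, use Proposition \ref{glue} with symmetry (b), $\Lambda=1$ and
$\mu=0$. The variable $x$ consists of symmetric positions near $p$,
$\sigma$-invariant sizes with $\sum c_i=n$, and $\theta$. We have $F^0=F$ and
$\cH_i^0=\theta c_i$. So $\mathcal E$ vanishes at the given positions when all
$c_i=1$ and $\theta=1$. Its source and target have the same dimension. For a
vector in the kernel of its differential, the last two components of
$\mathcal E$ give $\dot\theta=0$ and $\dot c=0$. The first assertion then gives
$\dot p=0$.
\end{proof}

\subsection{Necks of two sizes}

\begin{proof}[Proof of Theorem \ref{main}]
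For $n=3$, take $p=(0,1/\sqrt3,-1/\sqrt3)$. This configuration, found in
\cite{GLWY}, is admissible and symmetric. It is balanced because the odd
function $2/z-1/(z-1)-1/(z+1)$ takes the values $3\sqrt3$ and $-3\sqrt3$ at
$1/\sqrt3$ and $2/\sqrt3$. So Theorem \ref{sym} applies.

Now let $n=m+1$ with $m\ge3$, and fix $\varepsilon\in\{1,-1\}$. Let
$\omega_1^0,\dots,\omega_m^0$ be the roots of $z^m-\varepsilon$. Define
$\sigma$ by $\omega^0_{\sigma(i)}=\overline{\omega_i^0}$ and $\sigma(n)=n$. We
use symmetry (a) and the data
\[
t=R^{-\theta},\qquad \Lambda=R^\mu,\qquad p_n=0,\qquad
p_i=\Lambda+\omega_i\quad(1\le i\le m).
\]
The variable is $x=(\omega,c,\theta,\mu)$, subject to
\[
\omega_{\sigma(i)}=\bar\omega_i,\qquad \prod_{i=1}^m|\omega_i|=1,\qquad
c_{\sigma(i)}=c_i,\qquad \sum_{i=1}^mc_i=m .
\]
We work in local coordinates near the point $x_0$ given by
\begin{equation}\label{x0}
\omega=\omega^0,\quad c_1=\dots=c_m=1,\quad c_n=m-1,\quad
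\theta=\frac3{2m-1},\quad \mu=\frac{2(m-2)}{2m-1}.
\end{equation}
Since $m\ge3$, we have $\mu>0$ and $\Lambda\to\infty$. Condition \eqref{data}
holds near $x_0$ with a fixed $K$.

From \eqref{force} and \eqref{height} we read off the uniform limits, for
$i\le m$,
\begin{gather}
F_i^0=c_i\Big(\sum_{k\le m,\,k\ne i}\frac{2c_k}{\omega_i-\omega_k}
-\frac{c_n}{\omega_i}\Big),\qquad F_n^0=-\sum_{i\le m}F_i^0,\label{F0}\\
\cH_i^0=\theta c_i+\mu\Big(m-\frac{c_n}2\Big),\qquad
\cH_n^0=(\theta+\mu)c_n-\frac{\mu m}2 .\label{H0}
\end{gather}
Put $\Pi(z)=\prod_{i\le m}(z-\omega_i)$ and $B(z)=z\Pi''(z)-c_n\Pi'(z)$. When
$c_1=\dots=c_m=1$, \eqref{F0} becomes
\begin{equation}\label{FB}
F_i^0=\frac{B(\omega_i)}{\omega_i\Pi'(\omega_i)} .
\end{equation}
At $x_0$ we have $\Pi=z^m-\varepsilon$ and $B\equiv0$. Furthermore
$\theta+\mu=1$ there, and
\[
\cH_1^0=\dots=\cH_n^0=\frac{m^2-m+1}{2m-1}.
\]
Thus $\mathcal E(x_0)=0$.

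Let $r$ be the number of orbits of $\sigma$ in $\{1,\dots,m\}$. The source of
$\mathcal E$ has dimension $(m-1)+r+2$, and the target has dimension $m+r+1$.
These agree, so it is enough to show that the differential at $x_0$ is
injective. Take a vector in its kernel.

By \eqref{H0}, $\cH_i^0-\cH_k^0=\theta(c_i-c_k)$ for $i,k\le m$. Together with
the normalization, this gives $\dot c_1=\dots=\dot c_m=0$. By \eqref{FB}, the
polynomial
\[
\dot B=z\dot\Pi''-(m-1)\dot\Pi'-m\dot c_nz^{m-1}
\]
vanishes at the $m$ points $\omega_i^0$. Its degree is at most $m-1$, so it is
zero. Since $\deg\dot\Pi\le m-1$, the coefficient of $z^{m-1}$ gives
$\dot c_n=0$. The operator $z\partial^2-(m-1)\partial$ sends $z^k$ to
$k(k-m)z^{k-1}$, so $\dot\Pi$ is constant. But $\Pi(0)$ is real and has modulus
one. Hence $\dot\Pi=0$ and $\dot\omega=0$. The remaining equations are
\[
\dot\theta+\dot\mu=0,\qquad
\dot\theta+\frac{m+1}2\,\dot\mu=-\frac m2\,\dot\mu ,
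\]
and they force $\dot\theta=\dot\mu=0$.

Proposition \ref{glue} now gives a surface for each $\varepsilon$ and every
large $R$. The stated waist radii follow from \eqref{x0}. The large neck of
layer $k$ lies at $R^{1-\mu}(k\Lambda+o(1))$. The small necks of layer $k-1$
lie at $R^{1-\mu}(k\Lambda+\omega_i^0+o(1))$. Since $1-\mu\to3/(2n-3)$, they
form the polygon described in the theorem.

It remains to distinguish the two surfaces. An isometry between them preserves
the horizontal direction and maps $T$ to $\pm T$. Its linear part is therefore
$\pm\operatorname{diag}(1,\pm1,1)$. It takes waists to waists, as these are
located by the vertical tangent planes. It takes large necks to large necks,
since $m-1>1$. By \eqref{X}, before scaling, the waist of a large neck is
higher than each of the $m$ surrounding waists by $2t(c_n+c_i)L+O(t)>0$. So the
linear part is $\operatorname{diag}(1,\pm1,1)$. Such a map preserves the
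polygon $z^m=1$ and cannot take it to the polygon $z^m=-1$. The two surfaces
are therefore not congruent when $R$ is large.
\end{proof}

\end{document}
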